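# Amplitude Filter Framework for Near-Optimal Local Noise Characterization of Quantum Computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error mitigation and correction often rely on a model in which qubits err independently, although no device obeys such a model exactly. The marginal approximation to the effective noise (MATEN) of Sud et al. builds this model from single-qubit marginals. Its infidelity can exceed the best achievable value, opt, by a factor proportional to the number of qubits $N$. In this paper, we remove the dependence on $N$. We first introduce an amplitude filter, a postselected weak measurement that suppresses correlated errors. For an arbitrary $N$-qubit channel, it finds in polynomial time a product of single-qubit channels with process infidelity at most $\max\{150\,\mathrm{opt},\varepsilon\}$. The same bound holds for mixed product states of any local dimension, where earlier polynomial-time guarantees gave about $\sqrt{\mathrm{opt}}$ for qubits. We then attain a larger constant with local measurements and $\tilde O(N/\varepsilon)$ channel uses, which is optimal up to logarithms. Finally, we show that ancillas are necessary for such a guarantee, and we prove the conjectured worst-case fidelity of the MATEN.

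## I. Introduction

A strategy for mitigating or correcting errors is only as good as the noise model behind it. Benchmarking protocols [2, 3] scale to large devices but return few numbers, while process tomography [4] returns the whole channel at exponential cost. Between them lie protocols that are efficient because they assume structure, such as Pauli noise [5] or a local generator [6]. The simplest structure is independence. Sud et al. [1] write a noisy circuit as $\mathcal E\circ\mathcal U$, with $\mathcal U$ ideal, and reconstruct the product of the single-qubit marginals of $\mathcal E$. They tested this approximation, the MATEN, numerically and on hardware, and conjectured its worst case under correlated noise.

To measure the accuracy of such a model, expand the channel in Pauli strings,

$$\mathcal E[\rho]=\sum_{P,Q}\chi_{PQ}\,P\rho\,Q. \tag{1}$$

The process matrix $\chi$ is the state obtained by sending halves of $N$ Bell pairs through $\mathcal E$, written in the Bell basis. It lives on $N$ sites of dimension four, and the MATEN is the product of its marginals, $\chi_{\rm MA}=\bigotimes_k\chi_k$. As in [1], we use the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. The best local model has infidelity

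$$\mathrm{opt}=\min_{\sigma_1,\dots,\sigma_N}\Big[1-F\Big(\chi,\bigotimes_k\sigma_k\Big)\Big], \tag{2}$$

where each $\sigma_k$ is the process matrix of a single-qubit channel.

Competing with opt without assumptions on $\mathcal E$ is a problem of agnostic tomography. For *pure* product states, infidelity $\mathrm{opt}+\varepsilon$ is achievable [7, 8]. Pure process matrices describe unitaries, so this does not cover dissipative noise. Wadhwa et al. [9] treat products of unitaries, and several classes of channels in a Frobenius-type distance.

The closest work is by Arulandu, Diakonikolas, Kane and Li [10]. For mixed product states of qubits they obtain trace distance $O(\eta\log(1/\eta))+\varepsilon$, where $\eta$ is the optimal trace distance. They also show that efficient statistical query algorithms cannot achieve $O(\eta)$. Converted to infidelity, their guarantee is $O(\sqrt{\mathrm{opt}}\,\log(1/\mathrm{opt})+\varepsilon)$. We show that in infidelity a constant factor is achievable, in every local dimension and with outputs that are valid channels. To our knowledge, this is the first polynomial-time constant-factor guarantee for general mixed product states or product channels. It does not imply the trace-distance bound of [10].

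Our method adapts the filter of robust statistics [11], with scores found by semidefinite programming as in [12]. Postselection has been used to raise the fidelity with an unknown pure state in [13]. Measuring in an estimated eigenbasis appears in [10, 14, 15]. The new step is to filter the amplitudes of a purification, with its distance to the unknown optimum as the potential. This needs no division into good and bad samples, so it applies to coherent errors and noncommuting observables.

In Sec. II we introduce the filter, and in Sec. III we turn it into a characterization protocol. In Sec. IV we determine the limits of the MATEN. Section V contains the main guarantees and the lower bounds.

## II. Amplitude Filter Framework

We use the Bures distance $B=(2-2\sqrt F)^{1/2}$, which equals $\|\sqrt p-\sqrt q\|_2$ for probability vectors. The following facts are standard [16, 17].

- $B$, $\sqrt{1-F}$ and $\arccos\sqrt F$ are metrics that contract under channels, and $B^2/2\le 1-F\le B^2$.
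- $B$ is the least distance between purifications (Uhlmann's theorem).
- $B^2$ is jointly convex and has a semidefinite representation.

For lists of single-site states, put

$$\mathcal D(\sigma,\tau)=\Big(\sum_kB(\sigma_k,\tau_k)^2\Big)^{1/2}.$$

Multiplicativity of $F$ gives $B(\bigotimes\sigma_k,\bigotimes\tau_k)\le\mathcal D(\sigma,\tau)$.

For any states $\sigma,\sigma'$ there is an orthonormal basis whose outcome distributions satisfy $B(p,p')=B(\sigma,\sigma')$ [18]. Let $A$ be diagonal in this basis, with eigenvalues $(p_i-p'_i)/(p_i+p'_i)$ and $0/0=0$. Then

$$\|A\|\le1,\qquad \mathrm{Tr}\,A(\sigma-\sigma')=\mathrm{Tr}\,A^2(\sigma+\sigma')\ge B(\sigma,\sigma')^2. \tag{3}$$

Consider $N$ sites of dimension $d$ and a purifying register. A *test* is a finite family of Hermitian operators $A_k^j$, each acting on site $k$, such that $R_k=\sum_j(A_k^j)^2\le I$. Put $A^j=\sum_kA_k^j$ and $R=\sum_kR_k$. For a vector $v$, write $\langle O\rangle_v=\langle v|O|v\rangle$ without normalizing, and define

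$$\tilde A^j=A^j-\frac{\langle A^j\rangle_v}{\|v\|^2},\qquad S=\sum_j(\tilde A^j)^2,\qquad x^2=\langle S\rangle_v,\qquad z^2=\langle R\rangle_v. \tag{4}$$

Independent sites would give $x\le z$, so $x\gg z$ signals correlations. We also have

$$\sum_j\|\tilde A^j\|^2\le4N\sum_{k,j}\|A_k^j\|^2\le4N\sum_k\mathrm{Tr}R_k\le W:=4N^2d. \tag{5}$$

**Definition 1 (Regular vector).** Let $\kappa\ge1$. A unit vector $s$ is $(\kappa,\beta)$-regular if every test satisfies

$$\Big(\sum_j\mathrm{Var}_s A^j\Big)^{1/2}\le\kappa\big(\langle R\rangle_s^{1/2}+\beta\big).$$

Every purification of a product state is $(1,\beta)$-regular, because variances add over sites.

**Lemma 1.** Let $0<\beta\le1/10$ and $t=\beta^2/W^2$. Suppose that $s$ is $(\kappa,\beta)$-regular, $\|v\|\le1$ and $\|v-s\|\le\beta$.

(i) If a test has $x^2-8\kappa^2z^2\ge72\kappa^4\beta^2$, then every $K$ with $\|K-(I-tS)\|\le t^2W^2$ satisfies

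$$\|Kv-s\|^2\le\|v-s\|^2-34t\beta^2.$$

(ii) If every test has $x^2-8\kappa^2z^2\le74\kappa^4\beta^2$, then the single-site marginals $\mu_k$ of $v/\|v\|$ and $\sigma_k$ of $s$ satisfy $\mathcal D(\mu,\sigma)\le5.4\,\kappa\beta$.

*Proof.* Fix a test and put $r^2=\langle R\rangle_s$, $y^2=\langle S\rangle_s$ and $m_j=\langle\tilde A^j\rangle_s$. Since $\langle\tilde A^j\rangle_v=0$, we have $m_j=\mathrm{Re}\langle s-v|\tilde A^j|s+v\rangle$. The Cauchy–Schwarz and Minkowski inequalities give

$$\Big(\sum_jm_j^2\Big)^{1/2}\le\beta(x+y). \tag{6}$$

Since $y^2=\sum_j\mathrm{Var}_sA^j+\sum_jm_j^2$, regularity gives $y\le\kappa(r+\beta)+\beta(x+y)$. Hence

$$y\le\tfrac19x+\tfrac{10}9\kappa(r+\beta). \tag{7}$$

(i) We first bound the unknown $r$ by the measurable $z$. The operators $R_k$ themselves form a test, with $\sum_kR_k^2\le R$. Regularity therefore gives $\|Rs\|\le r^2+\kappa(r+\beta)$, and

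$$r^2=\mathrm{Re}\langle s|R|v\rangle+\mathrm{Re}\langle s|R|s-v\rangle\le rz+\beta r^2+\kappa\beta(r+\beta).$$

If $r\ge\beta$, this implies $r\le\frac{10}9(z+2\kappa\beta)$. The same bound is trivial if $r<\beta$. Thus $r+\beta\le\frac{10}9(z+3\kappa\beta)$.

The hypothesis implies $x\ge2\kappa(z+3\kappa\beta)$, so Eq. (7) gives $y\le\frac{59}{81}x\le\frac34x$. Consequently

$$\mathrm{Re}\langle v-s|S|v\rangle\ge x^2-xy\ge x^2/4\ge18\beta^2.$$

Put $u=v-s-tSv$. Using $\|S\|\le W$ and $t^2W^2=t\beta^2$, we obtain

$$\|u\|^2\le\|v-s\|^2-36t\beta^2+t\beta^2.$$

In particular $\|u\|\le1/10$. Therefore $\|Kv-s\|^2\le(\|u\|+t\beta^2)^2\le\|u\|^2+t\beta^2$, which proves (i).

(ii) Take the test with a single index $j$, where $A_k$ is given by Eq. (3) for the pair $\sigma_k,\mu_k$. Put $D=\sum_k\mathrm{Tr}A_k(\sigma_k-\mu_k)$. Then

$$D=m_1,\qquad D\ge\mathcal D(\mu,\sigma)^2,\qquad D=r^2+z^2/\|v\|^2\ge r^2+z^2.$$

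The hypothesis gives $x\le\sqrt8\,\kappa z+\sqrt{74}\,\kappa^2\beta$. Combining Eqs. (6) and (7) with $\sqrt8z+r\le3\sqrt D$, we find

$$D\le\tfrac{10}9\beta\big(x+\kappa r+\kappa\beta\big)\le\tfrac{10}3\kappa\beta\sqrt D+10.7\,\kappa^2\beta^2.$$

Solving the quadratic inequality gives $\sqrt D\le5.4\,\kappa\beta$. ∎

The best test is the solution of a semidefinite program. Expand $A_k^j=\sum_au^j_{ka}P_a$ in an orthonormal Hermitian basis, and put $V=\sum_ju^j(u^j)^T\ge0$. Then $R_k$ and $x^2-8\kappa^2z^2$ are linear in $V$, with coefficients determined by the one- and two-site marginals of $v$. The constraint $R_k\le I$ implies $\mathrm{Tr}V\le Nd$. Factoring $V$ gives a test with at most $Nd^2$ indices $j$.

**The filter** repeatedly solves this program to accuracy $\beta^2$. If the computed value is below $73\kappa^4\beta^2$, it stops and returns the normalized single-site marginals. Otherwise it replaces $v$ by $Kv$, where

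$$K=\prod_j\cos\big(\sqrt{2t}\,\tilde A^j\big). \tag{8}$$

To check that $K$ is admissible, write each factor as $I-G_j$ and put $a_j=\|\tilde A^j\|^2$. Then $\|G_j\|\le ta_j$ and $\|G_j-t(\tilde A^j)^2\|\le t^2a_j^2/6$. The factors are contractions, so telescoping gives

$$\|K-(I-tS)\|\le t^2\sum_{i<j}a_ia_j+\tfrac{t^2}6\sum_ja_j^2\le\tfrac23t^2W^2. \tag{9}$$

By Lemma 1(i), the conditions $\|v\|\le1$ and $\|v-s\|\le\beta$ persist, and the filter stops within $1/t$ steps. Lemma 1(ii) then applies to its output.

### A. Filtering Quantum States

**Proposition 1.** Suppose that $B(\rho,\bigotimes_k\sigma_k)\le\beta\le1/10$. With $\mathrm{poly}(N,d,1/\beta,\log(1/\delta))$ copies of $\rho$ and time, one can find states $\mu_k$ such that $\mathcal D(\mu,\sigma)\le5.5\beta$ with probability at least $1-\delta$.

*Proof.* Choose purifications $v$ of $\rho$ and $s$ of $\bigotimes_k\sigma_k$ with $\|v-s\|\le\beta$, and run the filter with $\kappa=1$. It never acts on the purifying register.

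To implement a factor of Eq. (8), prepare one extra qubit in $|+\rangle$, apply $\exp(i\sqrt{2t}\,Z\otimes\tilde A^j)$, and postselect on $|+\rangle$. This unitary is a product of commuting gates between the extra qubit and single sites. A fresh copy of $\rho$ passes all the filters chosen so far with probability $\|v\|^2\ge0.81$. We can therefore estimate $\|v\|^2$ and all two-site marginals to any inverse-polynomial accuracy at polynomial cost.

Such accuracy suffices. The variables of the program are polynomially bounded, so its value is obtained to within $\beta^2$. Errors in the centers of the $\tilde A^j$ and in the gates fit into the remaining $t^2W^2/3$ of Eq. (9), and the implemented Kraus operator is still a contraction. Finally, $B^2$ is at most the trace-norm distance, so the output marginals can be estimated to within $0.1\beta$ in $\mathcal D$. A union bound over the steps completes the proof. ∎

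### B. Filtering Measurement Records

Lemma 1 also holds with diagonal tests only, provided the single-site marginals are diagonal, since the operators in Eq. (3) can then be taken diagonal. This lets us run the filter on classical data. We call a distribution $Q$ on $[m]^N$ *$\Gamma$-dependent* if each coordinate is pairwise independent of all but at most $\Gamma$ coordinates, itself included.

**Proposition 2.** Let $Q$ be $\Gamma$-dependent with marginals $q_k$, and suppose that $B(P,Q)\le\beta\le1/(260\sqrt\Gamma)$. From $O(Nm\beta^{-2}\log(Nm/\delta))$ samples of $P$, a polynomial-time classical algorithm finds distributions $\hat q_k$ such that $\mathcal D(\hat q,q)\le600\,\Gamma\beta$ with probability at least $1-\delta$.

The proof is in Appendix A.

### C. Example: Noisy Single-Layered QAOA

Consider one layer of the quantum approximate optimization algorithm (QAOA) on a graph of maximum degree $\ell$, followed by product noise. In the dual picture of [1], a single-qubit observable pulls back to an operator on that qubit and its neighbors. The initial state is a product, so measurement outcomes are $\Gamma$-dependent with $\Gamma=\ell^2+1$.

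Suppose that the device output is within Bures distance $\beta\le1/(260\sqrt\Gamma)$ of this model. Proposition 2 recovers the model's values $\langle Z_k\rangle$ with total squared error at most $(1200\,\Gamma\beta)^2$, whatever $N$ is. The same holds for $X$ and $Y$. These are the inputs to the regression in [1], so the filter can be added to that protocol without changing its circuits.

Raw averages have no such bound. An error $X^{\otimes N}$ of probability $\eta$ costs only $\beta^2\le2\eta$, but gives total squared error $4\eta^2\sum_k\langle Z_k\rangle^2$.

## III. Local Noise Characterization

We treat states and channels together.

**Definition 2 (Optimal local model).** Let $\rho$ be a state on $N$ sites, and let $\mathcal K$ be one of the following sets:

- all states of one site;
- the normalized Choi states of channels on one qudit, with $\rho$ the Choi state of $\mathcal E$;
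- the states $\frac16\sum_a|a\rangle\langle a|\otimes\mathcal F[\psi_a]$, where $\mathcal F$ is a qubit channel and the $\psi_a$ are the six Pauli eigenstates. Here $\rho$ is the analogous $N$-site state for $\mathcal E$.

An optimal local model is a list $\sigma\in\mathcal K^N$ that minimizes $1-F(\rho,\bigotimes_k\sigma_k)$. The minimum is denoted opt.

The second choice gives Eq. (2). The third needs no ancillas, because $a$ is a classical record of the input.

For an orthonormal basis $e$ of one site, we define a measurement $M_e$. For every pair $i<j$, it has the six elements $w|u\rangle\langle u|$, where $w=1/(3(d-1))$ and

$$u\in\big\{e_i,\ e_j,\ (e_i\pm e_j)/\sqrt2,\ (e_i\pm\mathrm i e_j)/\sqrt2\big\}.$$

The protocol has three parameters $\beta_0,\beta_{\max},\gamma$, which are fixed in Sec. V.

1. Form the grid $\mathbb S$ of all values $1.01^i\beta_0\le\beta_{\max}$ with integer $i\ge0$.
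2. For each $\beta\in\mathbb S$, compute a list of states $\mu^\beta$ by one of two routines.
   - **Coherent routine.** Apply Proposition 1.
   - **Local routine.** Start from any $\tau\in\mathcal K^N$ and perform $\lceil\log_2\log_2(2N/\beta)\rceil$ rounds. In each round, measure site $k$ of every copy with $M_e$, where $e$ is an eigenbasis of $\tau_k$. Apply Proposition 2 with $\Gamma=1$ to the record. Replace $\tau_k$ by the element of $\mathcal K$ whose outcome distribution is closest to $\hat q_k$ in $B$, up to $\beta/\sqrt N$. Return the final list.
3. Find the smallest $\beta\in\mathbb S$ for which some $\tau\in\mathcal K^N$ satisfies $\mathcal D(\tau,\mu^{\beta'})\le\gamma\beta'$ for all grid values $\beta'\ge\beta$. Output this $\tau$.

Step 3 is Lepski's method [19], and it makes knowledge of opt unnecessary. It is a sequence of semidefinite programs, and we allow the solver to relax $\gamma$ to $\gamma+0.1$. A run that exceeds its stated resources, or a search that finds nothing, returns arbitrary elements of $\mathcal K$.

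Two limitations should be kept in mind. First, we need to apply $\mathcal E$ to chosen inputs, with trusted preparation and measurement. Under the assumption of [1] that $\mathcal E$ does not depend on the circuit parameters, this means running the circuit at zero angles. If $\mathcal U$ is a layer of gates on disjoint blocks, the blocks can serve as sites. In general one needs a trusted $\mathcal U^\dagger$.

Second, the guarantees are informative only when opt is below a constant. This restricts the correlated part of the noise. The independent part may be arbitrarily strong, coherent or nonunital.

## IV. Local vs Non-Local Channels

Sud et al. conjectured that the fidelity of the MATEN is smallest for a maximally entangled process matrix, where it equals $4^{-N}$. We prove this, and then compare the MATEN with the optimal local model.

**Proposition 3.** Let $N\ge2$. Every $N$-qubit channel satisfies

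$$F(\chi,\chi_{\rm MA})\ge4^{-N},\qquad 1-F(\chi,\chi_{\rm MA})\le(1+\sqrt N)^2\,\mathrm{opt}.$$

The first bound is attained. The factor in the second cannot be reduced below $N+1$.

*Proof.* We have $F(\chi,\chi_{\rm MA})\ge\|\sqrt\chi\sqrt{\chi_{\rm MA}}\|_2^2=\mathrm{Tr}\,\chi\chi_{\rm MA}$. Jensen's inequality in the eigenbasis of $\chi_{\rm MA}$ gives

$$\mathrm{Tr}\,\chi\chi_{\rm MA}\ge e^{\mathrm{Tr}\,\chi\ln\chi_{\rm MA}}=\prod_ke^{\mathrm{Tr}\,\chi_k\ln\chi_k}\ge4^{-N}.$$

Equality holds when $\chi$ is pure with maximally mixed marginals, as it is for a cyclic shift of the qubits.

For an optimal $\sigma$, monotonicity gives $1-F(\chi_k,\sigma_k)\le\mathrm{opt}$. Hence $1-F(\chi_{\rm MA},\bigotimes_k\sigma_k)\le N\,\mathrm{opt}$, and the triangle inequality for $\sqrt{1-F}$ gives the second bound.

Finally, let $\mathcal E$ apply $Z^{\otimes N}$ with probability $\eta$ and do nothing otherwise. The identity channel shows that $\mathrm{opt}\le\eta$. However,

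$$F(\chi,\chi_{\rm MA})=\big[(1-\eta)^{(N+1)/2}+\eta^{(N+1)/2}\big]^2=1-(N+1)\eta+o(\eta)$$

as $\eta\to0$. ∎

In this example the fidelity of the MATEN tends to zero as $N$ grows, for any fixed $0<\eta<1$. Thus $\chi_{00}$ close to one does not by itself make the MATEN accurate on a large device.

## V. Results

Throughout this section $0<\varepsilon,\delta<1$, and $\rho$ is arbitrary.

### A. Constant-Factor Guarantee

**Theorem 1.** The protocol with the coherent routine uses $\mathrm{poly}(N,d,1/\varepsilon,\log(1/\delta))$ copies and time, and acts on one copy at a time. With probability at least $1-\delta$, it returns $\tau\in\mathcal K^N$ such that

$$1-F\Big(\rho,\bigotimes_k\tau_k\Big)\le\max\{150\,\mathrm{opt},\ \varepsilon\}.$$

*Proof.* Take $\gamma=5.5$, $\beta_{\max}=1/10$ and $\beta_0=\sqrt\varepsilon/13$. Fix an optimal $\sigma$ and put $b=B(\rho,\bigotimes_k\sigma_k)$. We may assume $\mathrm{opt}<1/150$. Then

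$$b^2=\frac{2\,\mathrm{opt}}{1+\sqrt{1-\mathrm{opt}}}\le1.001^2\,\mathrm{opt}.$$

So $1.01b<1/10$, and there is a least grid value $\beta_*\ge b$. Either $\beta_*=\beta_0$ or $\beta_*\le1.01b$.

By Proposition 1 and a union bound, with probability at least $1-\delta$ we have $\mathcal D(\mu^\beta,\sigma)\le\gamma\beta$ for all grid values $\beta\ge\beta_*$. Then $\sigma$ is feasible in step 3 at $\beta_*$, so the selected value is at most $\beta_*$. Both $\tau$ and $\sigma$ are therefore close to $\mu^{\beta_*}$, and $\mathcal D(\tau,\sigma)\le(2\gamma+0.1)\beta_*$. The triangle inequality gives

$$\sqrt{1-F\Big(\rho,\bigotimes_k\tau_k\Big)}\le\sqrt{\mathrm{opt}}+(2\gamma+0.1)\beta_*. \tag{10}$$

If $\beta_*=\beta_0$, the right side is at most $12.1\beta_0\le\sqrt\varepsilon$. Otherwise it is at most $12.23\sqrt{\mathrm{opt}}$, and $12.23^2<150$. ∎

The constant does not depend on $d$, so sites may be blocks of $O(\log N)$ qubits. For comparison, take the example of Sec. IV with $N=1000$ and $\eta=10^{-3}$. The MATEN has fidelity about $0.37$, whereas Theorem 1 guarantees $0.85$.

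### B. Local Measurements

**Theorem 2.** For fixed $d$, there is a constant $C_d$ such that the protocol with the local routine returns $\tau\in\mathcal K^N$ with

$$1-F\Big(\rho,\bigotimes_k\tau_k\Big)\le\max\{C_d\,\mathrm{opt},\ \varepsilon\}$$

with probability at least $1-\delta$. It uses only single-site measurements, $O(\log\log(4N/\varepsilon))$ adaptive rounds, polynomial classical time, and

$$O\Big(\frac N\varepsilon\,\log\frac{2N}{\varepsilon\delta}\,\log\log\frac{4N}\varepsilon\Big)$$

copies.

*Proof.* Take $\beta_{\max}=1/260$. Define $\sigma$ and $b$ as above, and consider a grid value $\beta\ge b$.

In each round, the outcome distribution of $\rho$ is within $\beta$ of that of $\bigotimes_k\sigma_k$, which is a product distribution with marginals $q_k$. Proposition 2 gives $\mathcal D(\hat q,q)\le600\beta$. Let $\tau'$ be the updated list, and let $h_k$ be the distance $B$ between the outcome distributions of $\tau'_k$ and $\sigma_k$. Since $\sigma_k\in\mathcal K$,

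$$h_k\le2B(\hat q_k,q_k)+\beta/\sqrt N,\qquad\text{so}\qquad\|h\|_2\le1201\beta.$$

Lemma 2 in Appendix B gives $B(\tau'_k,\sigma_k)^2\le c_dh_k\big(h_k+B(\tau_k,\sigma_k)\big)$. Summing over $k$ and using Cauchy–Schwarz yields

$$\mathcal D(\tau',\sigma)^2\le C\beta\big(\beta+\mathcal D(\tau,\sigma)\big),\qquad C=1201^2c_d.$$

The quantity $u=\max\{1,\mathcal D(\tau,\sigma)/(2C\beta)\}$ therefore satisfies $u'\le\sqrt u$. Initially $u\le2N/\beta$, so $u\le2$ after the prescribed rounds. Hence $\mathcal D(\mu^\beta,\sigma)\le\gamma\beta$ with $\gamma=4C$.

Take $\beta_0=\min\{1/260,\sqrt\varepsilon/(2\gamma+2)\}$. If $1.01b>1/260$, then $\mathrm{opt}\ge b^2/2$ exceeds a constant, and the claim is trivial for large $C_d$. Otherwise Eq. (10) holds as before, and $b\le\sqrt{2\,\mathrm{opt}}$ gives the claim.

Different grid values can be run in parallel. The copy count follows from Proposition 2, a union bound over rounds and grid values, and $\sum_{\beta\in\mathbb S}\beta^{-2}=O(1/\varepsilon)$. ∎

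For process matrices, each measurement acts on one qubit and its ancilla.

For the third family in Definition 2, single-qubit projective measurements suffice. Choose the eigenbasis in the form $|a\rangle|f_{a,\pm}\rangle$. Given the input label $a$, the pair inside block $a$ contributes measurements along three orthogonal axes. Every other element of $M_e$ reduces to a multiple of a projector onto $f_{a,+}$ or $f_{a,-}$. So $M_e$ amounts to a random choice of axis followed by a random relabeling of outcomes.

For these classical-quantum states, $B^2$ is the average of $B^2$ over the inputs, and $B^2/2\le1-F\le B^2$. Theorem 2 thus gives, **without ancillas, a constant-factor approximation in output infidelity averaged over product Pauli inputs**.

### C. Lower Bounds

We call a protocol *ancilla-free* if its only quantum system is the $N$-qubit register on which $\mathcal E$ acts. Entangled inputs, arbitrary operations between uses, and classical memory are allowed.

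**Theorem 3.** Consider protocols that use $\mathcal E$ a total of $T$ times and succeed with probability at least $2/3$.

(a) Let $\varepsilon\le1/200$. Returning a product channel with process infidelity at most $\varepsilon$ requires $T\ge N/(800\varepsilon)$, even when $\mathrm{opt}=0$ and ancillas are allowed.

(b) Let $0<\eta\le1/100$ and $k=\lfloor(\eta^2N)^{1/3}/9\rfloor\ge1$. An ancilla-free protocol that returns a channel with process fidelity at least $3/4$ whenever $\mathrm{opt}\le\eta$ requires $T\ge2^k/3$.

The proof is in Appendix C. Part (a) shows that Theorem 2 is optimal in channel uses up to logarithms. Part (b) shows that, without ancillas, no polynomial-cost protocol attains a constant factor in process infidelity. Ancilla advantages are known for estimating all eigenvalues of a Pauli channel [20]. Here the advantage arises for a model with only $12N$ parameters.

## VI. Discussion

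We have replaced the factor $\Theta(N)$ lost by the marginal approximation with an absolute constant. The coherent routine achieves the constant 150 in every local dimension. The local routine achieves a constant factor with nearly the minimum number of channel uses. Both rest on one observation: when collective fluctuations greatly exceed those allowed by independence, damping them moves a purification closer to every nearby product state.

Several questions remain open. We have not optimized the constants, and the value of $C_d$ from our proof is too large to be a useful numerical bound. Process fidelity is an average-case measure, and we make no claim about the diamond norm. It would also be useful to obtain the same guarantee for a deep circuit whose noise depends on its parameters, without a trusted inverse.

## Appendix A: Filtering Measurement Records

We use two bounds from [21].

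- For independent positive $L\times L$ matrices of norm at most $\varrho$, whose expectations sum to a matrix of norm at most $M$, the sum has norm at least $2M$ with probability at most $L(e/4)^{M/\varrho}$.
- For independent centered vectors in $\mathbb R^L$ of norm at most $\varrho$ and total mean squared norm at most $V$, the sum has norm at least $a$ with probability at most $(L+1)\exp[-a^2/(2V+2\varrho a/3)]$.

*Proof of Proposition 2.* Given samples $X_1,\dots,X_n$, run the filter with diagonal tests on

$$v=n^{-1/2}\sum_i|X_i\rangle|i\rangle,\qquad\text{with parameters }\kappa=4\sqrt\Gamma,\quad\beta'=26\sqrt\Gamma\,\beta\le1/10.$$

The filter only rescales $n$ amplitudes, so this is a classical polynomial-time computation. We construct a regular vector $s$ near $v$, which is used only in the analysis.

Put $L=Nm$. For $\omega\in[m]^N$ and $q_k(a)>0$, define

$$\zeta_{ka}(\omega)=\frac{\mathbb 1[\omega_k=a]-q_k(a)}{\sqrt{q_k(a)}}.$$

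Under $Q$ we have $\mathbb E\zeta=0$ and $\mathbb E\|\zeta\|^2\le L$. The contribution of site $k$ to $u\cdot\zeta$ has variance at most $\|u_k\|^2$. Hence $\Gamma$-dependence gives $\mathbb E\,\zeta\zeta^T\le\Gamma I$.

Let $\mathcal G$ be the set on which $P\le4Q$ and $\|\zeta\|^2\le L/\beta^2$, and put $G=P\mathbb 1_{\mathcal G}\le4Q$. Where $P>4Q$, we have $P\le4(\sqrt P-\sqrt Q)^2$, so that region has $P$-mass at most $4\beta^2$. Markov's inequality bounds the rest of $\mathcal G^c$ by another $4\beta^2$. Thus $P(\mathcal G^c)\le8\beta^2$ and $\|\sqrt G-\sqrt Q\|_2\le4\beta$. For every unit vector $u$,

$$\Big|\sum_\omega G\,u\cdot\zeta\Big|=\Big|\sum_\omega(G-Q)\,u\cdot\zeta\Big|\le4\beta\,\big\|(\sqrt G+\sqrt Q)\,u\cdot\zeta\big\|_2\le12\sqrt\Gamma\,\beta.$$

Call a sample good if it lies in $\mathcal G$. For $n$ a sufficiently large multiple of $L\beta^{-2}\log(L/\delta)$, the two concentration bounds show that the following all hold with probability at least $1-\delta$:

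$$\#\{\text{bad samples}\}\le16\beta^2n,\qquad\frac1n\sum_{\rm good}\zeta\zeta^T\le8\Gamma I,\qquad\Big\|\frac1n\sum_{\rm good}\zeta\Big\|\le13\sqrt\Gamma\,\beta.$$

Here we used $\varrho=1$ for the count, $\varrho=L/\beta^2$ and $M=4\Gamma n$ for the matrices, and $\varrho=2\sqrt L/\beta$, $V=4nL$ and $a=n\beta$ for the vectors.

Let $s$ be the normalized uniform superposition of the good samples, and let $p_k$ be its marginals. Then $\|v-s\|^2\le32\beta^2\le\beta'^2$. At least half the samples are good, so

$$\mathbb E_s\,\zeta\zeta^T\le16\Gamma I,\qquad\mathcal D(p,q)^2\le\sum_{q_k(a)>0}\frac{(p_k(a)-q_k(a))^2}{q_k(a)}=\|\mathbb E_s\zeta\|^2\le\beta'^2.$$

The second inequality uses that $p_k$ is supported within the support of $q_k$.

For a diagonal test, $A^j-\mathbb E_QA^j=u^j\cdot\zeta$ on good samples, where $u^j_{ka}=\sqrt{q_k(a)}\,A_k^j(a)$. Since $0\le R_k\le I$,

$$\Big(\sum_j\mathrm{Var}_sA^j\Big)^{1/2}\le4\sqrt\Gamma\Big(\sum_{k,a}q_k(a)R_k(a)\Big)^{1/2}\le4\sqrt\Gamma\big(\langle R\rangle_s^{1/2}+\mathcal D(p,q)\big).$$

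Thus $s$ is $(\kappa,\beta')$-regular. By Lemma 1, the output of the filter satisfies $\mathcal D(\hat q,q)\le5.4\kappa\beta'+\beta'<600\,\Gamma\beta$. ∎

## Appendix B: Measuring in an Estimated Eigenbasis

**Lemma 2.** Let $\tau$ be a state diagonal in the basis $e$. For states $\sigma,\sigma'$, let $h$ be the distance $B$ between their outcome distributions under $M_e$. Then

$$B(\sigma,\sigma')^2\le c_d\,h\big(h+B(\sigma,\tau)\big),$$

where $c_d\ge1$ depends only on $d$.

*Proof.* Put $\Delta=\sigma-\sigma'$, $b=B(\sigma,\tau)$ and $g=h/\sqrt w$. Since $M_e$ is informationally complete, we may assume $g>0$. The square roots of corresponding outcome probabilities differ by at most $h$. Hence every vector $u$ in the definition of $M_e$ satisfies

$$|\langle u|\Delta|u\rangle|\le g\big(2\sqrt{\langle u|\sigma|u\rangle}+g\big).$$

Put $t_i=\sqrt{\tau_{ii}}+b+g$. Monotonicity of $B$ gives $t_i\ge\sqrt{\sigma_{ii}}+g$. For $u$ in the span of $e_i,e_j$, we have $\langle u|\sigma|u\rangle\le\sigma_{ii}+\sigma_{jj}$, so the right side above is at most $2g(t_i+t_j)$.

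The real and imaginary parts of $\Delta_{ij}$ are each half the difference of two such expectation values. Together with the diagonal case, this gives $|\Delta_{ij}|\le3g(t_i+t_j)$ for all $i,j$. Therefore

$$\Delta=TX+XT,\qquad T=\sqrt\tau+(b+g)I,\qquad\|X\|_2\le3dg.$$

Take $A$ from Eq. (3) and put $D=\mathrm{Tr}A\Delta$. Uhlmann's theorem and $\|A\|\le1$ give $\|A\sqrt\tau\|_2\le\|A\sqrt\sigma\|_2+b\le\sqrt D+b$. Hence

$$D\le2\|X\|_2\|AT\|_2\le6dg\big(\sqrt D+b+\sqrt d\,(b+g)\big).$$

Using $6dg\sqrt D\le D/2+18d^2g^2$, we obtain

$$D\le36d^2g^2+12dg\big(b+\sqrt d\,(b+g)\big).$$

Since $D\ge B(\sigma,\sigma')^2$, the lemma follows. ∎

## Appendix C: Lower Bounds

*Proof of Theorem 3(a).* Put $p=200\varepsilon/N$. Give each qubit a bit-flip channel whose rate is chosen independently and uniformly from $\{0,p\}$. Any protocol can be simulated from $T$ sampled error patterns. Any guess for the rate of a given qubit is therefore wrong with probability at least $(1-p)^T/2$.

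Suppose that the protocol succeeds, and let $F_k$ be the process fidelity of its output on qubit $k$. Then $\sum_k(1-F_k)\le-\ln(1-\varepsilon)\le2\varepsilon$. The two candidate channels are at distance $\sqrt p$ in the metric $\sqrt{1-F}$. Rounding to the nearer one fails only if $1-F_k\ge p/4$, which happens on at most $N/25$ qubits.

The expected number of wrong guesses is thus at most $N/25+N/3<3N/8$. It follows that $(1-p)^T<3/4$, so $T>1/(4p)$. ∎

*Proof of Theorem 3(b).* We combine a transposition argument with moment matching, which [10] used against nonadaptive single-qubit measurements. For $0\le\lambda\le1/2$, define

$$\mathcal E_\lambda[\rho]=\tfrac{1-\lambda}3(\rho+X\rho X+Z\rho Z)+\lambda Y\rho Y,\qquad\mathcal N[\rho]=\tfrac13(X\rho X+Y\rho Y+Z\rho Z).$$

Evaluating both sides on the Pauli matrices shows that

$$\mathcal E_\lambda[\rho]=(\tfrac12-\lambda)\,\rho^T+(\tfrac12+\lambda)\,\mathcal N[\rho^T].$$

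For a probability measure $\nu$, consider the channel $\mathcal E^\nu=\int\mathcal E_\lambda^{\otimes N}d\nu$. It acts by transposing the whole register and applying $\mathcal N$ to a random subset of qubits. The subset has distribution $\pi_\nu=\int\mathrm{Ber}(\frac12+\lambda)^{\otimes N}d\nu$.

For each subset, this map is positive and trace preserving. An ancilla-free protocol has no other quantum system, so its output is a fixed randomized function of $T$ independent samples from $\pi_\nu$.

Put $\lambda_1=4/N$ and $\lambda_*=k^2\lambda_1/\eta$. The definition of $k$ gives $4N\lambda_*^2\le64k/729$, and in particular $\lambda_*\le1/2$. Markov's inequality for polynomials states that $|f'|\le(2k^2/\lambda_*)\|f\|_\infty$ on $[0,\lambda_*]$ when $\deg f\le k$. Hence $|f(0)-f(\lambda_1)|\le2\eta\|f\|_\infty$.

By the Hahn–Banach and Riesz theorems, there is a signed measure $\xi$ on $[0,\lambda_*]$, of norm at most $2\eta$, such that

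$$\int f\,d\xi=(1-\eta)\big(f(0)-f(\lambda_1)\big)\qquad\text{whenever }\deg f\le k.$$

Taking $f=1$ shows that its positive and negative parts $\xi_\pm$ have equal mass. Add a common measure to both so that each has mass $\eta$. Then

$$\nu_0=(1-\eta)\delta_0+\xi_-,\qquad\nu_1=(1-\eta)\delta_{\lambda_1}+\xi_+$$

are probability measures with the same first $k$ moments.

The density of $\pi_\nu$ relative to the uniform distribution has degree-$l$ Fourier coefficients $\int(2\lambda)^ld\nu$. By Parseval's identity, the squared $L^2$ distance between the two densities is at most

$$\sum_{l>k}\binom Nl(2\lambda_*)^{2l}\le\sum_{l>k}\Big(\frac{4eN\lambda_*^2}l\Big)^l\le\sum_{l>k}4^{-l}\le4^{-k}.$$

So the outputs of the protocol on $\mathcal E^{\nu_0}$ and $\mathcal E^{\nu_1}$ differ by at most $T2^{-k}$ in total variation.

These two channels have process fidelity at least $1-\eta$ with $\mathcal E_0^{\otimes N}$ and $\mathcal E_{\lambda_1}^{\otimes N}$ respectively, so both have $\mathrm{opt}\le\eta$. The two product channels have mutual fidelity $(1-\lambda_1)^N\le e^{-4}$. In the metric $\arccos\sqrt F$, the channels $\mathcal E^{\nu_0}$ and $\mathcal E^{\nu_1}$ are therefore more than $82^\circ-2\cdot6^\circ=70^\circ$ apart.

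A successful output lies within $30^\circ$ of the true channel, and so identifies it. This requires $T2^{-k}\ge1/3$. ∎
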